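\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\begin{frontmatter}

\title{Signed labels: optimal use of citizen science votes to train classifiers of gravitational wave glitches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Transient noise events, or glitches, limit the sensitivity of gravitational wave detectors. Projects such as GWitchHunters ask volunteers to classify them and use the answers to train neural networks. However, volunteers make mistakes that depend on the image, and these bias both the training and the measured accuracy. We present a randomized rule that decides when to stop collecting votes on an image and returns a label that may have negative entries. If the crowd favours the true class by an unknown margin $\Delta$, the mean of this label is exactly the true label, and its expected cost and variance are both $O(1/\Delta)$. No expert labels or confusion matrices are needed, and the votes may be dependent. With $N$ votes and a model family of complexity $d$, we obtain an excess error of order $\E\min\{1,\sqrt{d/N}/\Delta\}$. We prove that this is minimax optimal for every distribution of the margins, which the method does not need to know. For uniformly distributed margins, an excess error $\varepsilon$ costs of order $d\varepsilon^{-2}\ln^2(1/\varepsilon)$ votes, whereas fixed retirement limits and sequential consensus labels require of order $d\varepsilon^{-3}$ or more. All results are analytical.
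\end{abstract}

\begin{keyword}
gravitational waves \sep machine learning \sep citizen science \sep label noise
\end{keyword}
\end{frontmatter}

\section{Introduction}

Advanced LIGO and Advanced Virgo \cite{ligo,virgo} have made the observation of compact binary mergers routine. Their data also contain frequent \emph{glitches}, short bursts of noise that can hide or imitate a signal. Sorting glitches by the shape of their spectrograms helps to trace their causes, and convolutional networks are well suited to this task if enough labelled examples are available.

Citizen science can supply these examples, as shown by \emph{Gravity Spy} \cite{gs1,gs2}. For Virgo, Razzano et al.\ \cite{gwh} introduced \emph{GWitchHunters}, which collected about $400000$ classifications of about $40000$ samples. They used the results to train a network whose architecture exceeds 99\% accuracy on simulations. That figure does not tell us what can be learned from fallible volunteers on real data. More recently, the \emph{VIGILant} pipeline reached 98.3\% on curated Virgo data, and its authors attribute most of the remaining disagreements to wrong labels \cite{vigilant}. The quality of the labels has therefore become a limiting factor.

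An image is \emph{retired} when no more votes are requested for it. One common approach retires it after a fixed number of votes and then aggregates them, for instance with confusion matrices \cite{ds}. Another collects votes until one class is sufficiently probable \cite{swap,gs1}. Adaptive allocation has also been analysed for recovering the labels of a given set of tasks \cite{ko}. Guarantees for training from a crowd are known when some model in the family is perfect and the advantage of the crowd is bounded away from zero \cite{abhm,hr,zs}. Repeated queries are used in active learning as well \cite{hy}, but there the error is measured against the noisy labels, so ambiguous images count for little.

The closest results concern the estimation of a single probability from identically distributed answers. Lee and Valiant \cite{lv} found the optimal cost of estimating the fraction of positive coins when a known gap separates their biases from $1/2$. Giles and Haji-Ali \cite{gh} estimate a threshold probability to accuracy $\varepsilon$ at cost $O(\varepsilon^{-2}\ln^2\varepsilon)$ when the margin has a bounded density near zero. Lin et al.\ \cite{lin} give minimax rates for a fixed number of answers per item.

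Here we determine, up to constants, how well a classifier can be trained from a given number of votes, for every distribution of image difficulty. To our knowledge this was not known. Our method allows any number of classes and dependent votes, and it needs neither a gap nor a perfect model. We also prove that the two usual forms of retirement can be worse by a power of the number of votes.

We borrow three ideas. Unbiased losses with negative weights come from learning with known noise rates \cite{nat}. Random truncation of a telescoping sum is the debiasing method of \cite{mcl,rg}. Spending more effort near a decision threshold is central to \cite{gh}, and data-dependent continuation probabilities are used for other functionals in \cite{nguyen}. The new ingredient is a \emph{record score}, which controls cost, variance and bias together without estimating any property of the volunteers.

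\section{The Volunteer Model}

An image is a triple $(X,Y,\Delta)$. Here $X$ is the spectrogram, $Y\in\{1,\dots,K\}$ is the true class and $\Delta\in(0,1]$ is the \emph{margin}. Only $X$ is observed. Each new image is drawn from a fixed distribution, independently of the previous history of the project. We write $F(s)=\Prob(\Delta\le s)$.

Let $V_1,V_2,\dots$ be the votes that an image would receive if it were never retired. Let $q_k$ be the conditional distribution of $V_k$ given $(X,Y,\Delta)$, the earlier votes on this image and the history of all earlier images. Our only assumption on the volunteers is
\begin{equation}\label{eq:margin}
\frac1m\sum_{k=1}^m\bigl[q_k(Y)-q_k(j)\bigr]\ge\Delta
\qquad\text{for all } m\ge1,\ j\ne Y .
\end{equation}
Volunteers may thus differ in skill, learn with time and be influenced by earlier answers. Their confusion between classes may change from image to image. If they are drawn independently from a fixed pool, (\ref{eq:margin}) says that the true class is the most probable answer. Where a pool is systematically wrong, our results apply with $Y$ read as its most probable answer, provided that this is unique.

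A \emph{population} is a distribution of images together with a voting mechanism satisfying (\ref{eq:margin}). Let $\mathcal P_F$ be the set of populations with margin distribution $F$. We call the images \emph{decoupled} if the law of the votes on the $i$-th image may depend on $i$, but not on what happened to other images.

Let $H$ be a family of classifiers, such as all networks with a given architecture. We take $H$ countable to avoid questions of measurability. The true error of a classifier is $\err(h)=\Prob(h(X)\ne Y)$, and its \emph{excess error} is $\err(h)-\inf_{h'\in H}\err(h')$.

We use two standard measures of complexity. The \emph{graph dimension} of $H$ is the Vapnik--Chervonenkis (VC) dimension of the sets $\{(x,h(x))\}_x$, $h\in H$. We say that $H$ \emph{shatters} $x_1,\dots,x_d$ if there are classes $f_+(x_j)\ne f_-(x_j)$ such that, for every $\theta\in\{\pm1\}^d$, some $h\in H$ has $h(x_j)=f_{\theta_j}(x_j)$ for all $j$. The largest such $d$ is the \emph{Natarajan dimension}. The two dimensions coincide for $K=2$ and agree within a factor $O(\ln K)$ in general \cite{bchl}.

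The optimal error will be expressed through
\begin{equation}
\psi_F(t)=\E\min\{1,t/\Delta\}.
\end{equation}
This function is nondecreasing, and $\psi_F(ct)\le c\,\psi_F(t)$ for $c\ge1$.

\section{Overview of the Retirement Rule}

The rule has one parameter, a cap $B=2^L$ with integer $L\ge0$, or $B=\infty$. For each image it draws a number $U$ uniformly from $(0,1)$, independently of the image, its votes and the history. It then runs through stages $\ell=0,1,2,\dots$ as follows.
\begin{enumerate}
\item Bring the number of votes to $4^\ell$. Let $c_\ell$ be the leading class and $G_\ell$ its lead in votes over the runner-up. Ties are broken in any fixed way.
\item Compute the score $a_\ell=2^\ell+2^{-\ell}G_\ell^2$ and the record $A_\ell=\max_{j\le\ell}a_j$. The provisional class $y_\ell$ is the leader at the first stage that attained this record.
\item Retire the image if $A_\ell>1/U$ or $A_\ell\ge B$.
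\end{enumerate}
If the image is retired at stage $\tau$, it has used $T=4^\tau$ votes. Its \emph{signed label} is the vector
\begin{equation}\label{eq:Z}
Z=e_{y_0}+\sum_{\ell=1}^{\tau}A_{\ell-1}\,(e_{y_\ell}-e_{y_{\ell-1}}),
\end{equation}
where $e_1,\dots,e_K$ are the unit vectors of $\mathbb R^K$. Its entries sum to one.

As an example, suppose that the first vote is Tomte and the next three are Blip, and that the provisional class stays Blip afterwards. Since $A_0=2$, with probability $1/2$ the image is retired at once with label $e_{\rm Tomte}$. Otherwise its label is $2e_{\rm Blip}-e_{\rm Tomte}$. The average is exactly $e_{\rm Blip}$. An image with unanimous votes gets its ordinary label, at a mean cost of at most $1+3\sum_{\ell\ge0}2^\ell/(1+4^\ell)<5.2$ votes.

\begin{theorem}\label{th:label}
Condition on $(X,Y,\Delta)$ and on the earlier history, and put $\kappa=\min\{B,1/\Delta\}$. Then
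\[
\E T\le17\kappa,\qquad \E\|Z\|^2\le25\kappa ,
\]
and $\pi=\E Z$ is a probability vector with $1-\pi_Y\le12\kappa/B$. In particular, $\E Z=e_Y$ when $B=\infty$. For finite $B$ we always have $T\le B^2$, and the entries of $Z$ lie in $[1-B,B]$.
\end{theorem}

Thus, without a cap, $\sum_kZ_k\,\mathrm{loss}(h(X),k)$ is an unbiased estimate of the loss on the true class, for any fixed $h$ and any loss function. The same holds for its gradient.

\begin{proof}
We first take $B$ finite.

\emph{Fluctuations of the counts.} Put $\xi_k=e_{V_k}-q_k$ and $M_m=\sum_{k\le m}\xi_k$. The $\xi_k$ are martingale differences with $\|\xi_k\|^2\le2$ and conditional second moment $1-\|q_k\|^2\le1$. Hence $\E\|M_m\|^2\le m$. The inequality
\[
\|M+\xi\|^4\le\|M\|^4+4\|M\|^2\langle M,\xi\rangle+8\|M\|^2\|\xi\|^2+3\|\xi\|^4
\]
then gives $\E\|M_m\|^4\le\sum_{k=0}^{m-1}(8k+6)\le6m^2$.

Fix a stage $\ell$ and define
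\[
m=4^\ell,\quad u=\sqrt m\,\Delta,\quad z=G_\ell/\sqrt m,\quad R=\sqrt{2/m}\,\|M_m\| .
\]
Then $a_\ell=2^\ell(1+z^2)$, $\E R^2\le2$ and $\E R^4\le24$. By (\ref{eq:margin}), the count of $Y$ minus the count of any other class is at least $\sqrt m\,(u-R)$. Therefore
\begin{equation}\label{eq:lead}
z\ge u-R\ \text{ always},\qquad 0\le z\le R-u\ \text{ if } c_\ell\ne Y .
\end{equation}
The first inequality gives $u^2\le(z+R)^2\le(1+z^2)(1+R^2)$, so
\begin{equation}\label{eq:inv}
\E\,(1+z^2)^{-1}\le\min\{1,3/u^2\}.
\end{equation}
If $c_\ell\ne Y$, then $1+z^2\le1+R^2$. On the same event $1+z^2\le R^2/u^2+R^4/(16u^2)$, because $u\le R$ and $u(R-u)\le R^2/4$. Thus
\begin{equation}\label{eq:wrong}
\E\bigl[(1+z^2)\one\{c_\ell\ne Y\}\bigr]\le4\min\{1,1/u^2\}.
\end{equation}

For every $v>0$ we have
\begin{equation}\label{eq:geo}
\sum_{\ell\in\mathbb Z}\min\{2^\ell v,(2^\ell v)^{-1}\}\le3 ,
\end{equation}
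since we may assume $v\in(1/2,1]$, and the sum is then $2v+1/v$. Let $W$ be the largest score $a_\ell$ among the stages $\ell\le L$ with $c_\ell\ne Y$, and $W=0$ if there is none. Summing (\ref{eq:wrong}) with weights $2^\ell$ and using (\ref{eq:geo}) with $v=\Delta$ gives $\E W\le12/\Delta$. Consequently
\begin{equation}\label{eq:W}
\E\min\{W,B\}\le12\kappa .
\end{equation}
By the definition of the provisional class, $y_\ell\ne Y$ implies $A_\ell\le W$.

\emph{Cost.} Let $\lambda$ be the first stage with $A_\lambda\ge B$. Since $a_\ell\ge2^\ell$, we have $\lambda\le L$ and $T\le B^2$. Set $A_{-1}=1$. Given all the votes, a stage $\ell\le\lambda$ is reached exactly when $U\le1/A_{\ell-1}$. Hence
\[
\E T\le1+3\sum_{\ell<L}4^\ell\,\E\,a_\ell^{-1}.
\]
By (\ref{eq:inv}), the right side is at most $3B$. By (\ref{eq:inv}) and (\ref{eq:geo}) with $v=\Delta/\sqrt3$, it is also at most $1+9\sqrt3/\Delta\le17/\Delta$.

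\emph{Mean.} Let $\E_U$ denote the average over $U$ with the votes fixed. Put $w_\ell=A_{\ell-1}\one\{U\le1/A_{\ell-1}\}$, so that
\[
Z=w_0e_{y_0}+\sum_{\ell=1}^\lambda w_\ell\,(e_{y_\ell}-e_{y_{\ell-1}}).
\]
Since $\E_Uw_\ell=1$, the sum telescopes to $\E_UZ=e_{y_\lambda}$. Thus $\pi$ is the distribution of $y_\lambda$. If $y_\lambda\ne Y$ then $W\ge A_\lambda\ge B$. Markov's inequality and (\ref{eq:W}) give $1-\pi_Y\le12\kappa/B$.

\emph{Second moment.} For $j\le\ell$ we have $\E_Uw_jw_\ell=A_{j-1}$. Writing $A_{j-1}=1+\sum_{k=0}^{j-1}(A_k-A_{k-1})$ and expanding the square, we find
\[
\E_U\|Z\|^2=1+\sum_{k=0}^{\lambda-1}(A_k-A_{k-1})\,\|e_{y_\lambda}-e_{y_k}\|^2 .
\]
A term is nonzero only if $y_k\ne y_\lambda$. One of these two classes is then wrong, and in either case $A_k\le W$, because $A_k\le A_\lambda$. Also $A_k<B$ for $k<\lambda$. The sum is therefore at most $2\min\{W,B\}$, and (\ref{eq:W}) gives $\E\|Z\|^2\le1+24\kappa\le25\kappa$.

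\emph{Range.} Summation by parts in (\ref{eq:Z}) gives
\[
Z=A_{\tau-1}e_{y_\tau}-\sum_{k=0}^{\tau-1}(A_k-A_{k-1})e_{y_k}.
\]
Since $A_{\tau-1}\le B$, all entries lie in $[1-B,B]$.

\emph{No cap.} The capped and uncapped rules coincide as soon as $B>1/U$. The moment bounds pass to the limit $B\to\infty$ by Fatou's lemma. The means converge because the labels are bounded in $L^2$.
\end{proof}

\section{Main Results and Conclusions}

\paragraph{Training and testing}
Given a budget of $N$ votes, we process images in order until the budget is spent, and discard any unfinished image. If $n$ images have been retired, we set
\[
\widehat{\err}(h)=1-\frac1n\sum_{i=1}^nZ_{i,h(X_i)},\qquad
\mathcal E=\sup_{h\in H}\bigl|\widehat{\err}(h)-\err(h)\bigr| .
\]
The trained classifier $\hat h$ minimizes $\widehat{\err}$ over $H$, so its excess error is at most $2\mathcal E$. The same votes also measure its true accuracy to within $\mathcal E$. Below, $C$ denotes an absolute constant that may change from line to line.

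\begin{theorem}\label{th:upper}
Let $d\ge1$, $N\ge4d$ and $t=\sqrt{d/N}$. Let $B$ be the largest power of two with $4dB^2\le N$. For every $F$ and every population in $\mathcal P_F$, the following hold.
\begin{itemize}
\item[(a)] If $H$ is finite and $d=\ln(4|H|/\delta)$ with $0<\delta<1$, then $\mathcal E\le208\,\psi_F(t)$ with probability at least $1-\delta$.
\item[(b)] If the images are decoupled and $H$ has graph dimension at most $d$, then $\E\,\mathcal E\le C\psi_F(t)$.
\end{itemize}
\end{theorem}

The procedure uses neither $F$ nor $\psi_F$. Part (a) covers networks with weights of finite precision, and with $|H|=1$ it covers the testing of a given network.

\begin{proof}
Put $J=\E\min\{B,1/\Delta\}$. Since $1/(4t)<B\le1/(2t)$,
\begin{equation}\label{eq:J}
2tJ\le J/B=\psi_F(1/B)\le4\psi_F(t).
\end{equation}
For the analysis we let the rule run on an infinite stream of images. Then $n$ is the largest $k$ with $T_1+\dots+T_k\le N$, and $n\ge4$ because $T_i\le B^2\le N/4$.

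Let $\zeta_i(h)$ be $Z_{i,h(X_i)}$ minus its conditional mean given the history before image $i$ is drawn. By Theorem~\ref{th:label}, this mean lies in $[0,1]$ and within $12J/B$ of $1-\err(h)$. Moreover $|\zeta_i(h)|\le B$, and the conditional means of $\|Z_i\|^2$ and $T_i$ are at most $25J$ and $17J$. With $S_k=\sup_h|\sum_{i\le k}\zeta_i(h)|$ we obtain
\begin{equation}\label{eq:split}
\mathcal E\le12J/B+S_n/n .
\end{equation}

(a) We use $e^x\le1+x+x^2$ on $[-1,1]$ and $e^x\le1+2x$ on $[0,1]$. They show that
\[
\exp\Bigl(\pm\sum_{i\le k}\frac{\zeta_i(h)}{B}-\frac{25Jk}{B^2}\Bigr)
\quad\text{and}\quad
\exp\Bigl(\sum_{i\le k}\frac{T_i}{B^2}-\frac{34Jk}{B^2}\Bigr)
\]
are nonnegative supermartingales starting at one. By Ville's inequality, each of them ever reaches $e^d$ with probability at most $e^{-d}$. There are $2|H|+1$ of them. So with probability at least $1-\delta$, for all $k$,
\[
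S_k\le25Jk/B+Bd,\qquad T_1+\dots+T_k\le34Jk+N/4 .
\]
The second bound at $k=n+1$ gives $n+1>3N/(136J)$. Since $n\ge4$, it follows that $n\ge N/(57J)$, and so $Bd/n\le57J/(4B)$. By (\ref{eq:split}) and (\ref{eq:J}), $\mathcal E\le52J/B\le208\,\psi_F(t)$.

(b) The triples $(X_i,Z_i,T_i)$ are now independent. Fix $k$. Symmetrization with independent fair signs $\epsilon_i$ gives
\[
\E S_k^2\le4\,\E\sup_h\Bigl|\sum_{i\le k}\epsilon_iZ_{i,h(X_i)}\Bigr|^2 .
\]
Condition on the data and put $\Lambda^2=\sum_{i\le k}\|Z_i\|^2$. Let $Q$ be the probability measure that places mass $Z_{i,j}^2/\Lambda^2$ at $(X_i,j)$ for each $i\le k$ and each class $j$. If $I_h$ is the indicator of the graph of $h$, then
\[
\sum_{i\le k}\bigl(Z_{i,h(X_i)}-Z_{i,h'(X_i)}\bigr)^2\le2\Lambda^2\|I_h-I_{h'}\|_{L^2(Q)}^2 .
\]
A family of indicators of VC dimension at most $d$ can be covered by $(2/\eta)^{Cd}$ balls of radius $\eta<1$ in $L^2(Q)$, for every $Q$ \cite[Theorem 8.3.18]{ver}. Dudley's entropy bound in its tail form \cite[Theorem 8.1.6]{ver} therefore bounds the conditional second moment of the supremum by $Cd\Lambda^2$. Hence $\E S_k^2\le CdJk$.

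It remains to handle the random $n$. Put $\nu=N/(17J)$ and $\Gamma=\sup_{k\ge1}S_k/(k+\nu)$. The sequence $S_k$ is a nonnegative submartingale. Doob's inequality on each block $2^r\nu<k+\nu\le2^{r+1}\nu$ gives
\[
\E\,\Gamma^2\le\sum_{r\ge0}\frac{CdJ\,2^r\nu}{4^r\nu^2}\le Ct^2J^2 .
\]
The costs lie in $[0,B^2]$ and $N/B^2\ge4$, so the Chernoff bound gives
\[
\Prob(n<k)=\Prob(T_1+\dots+T_k>N)\le(ek/\nu)^4 .
\]
As $n\ge1$, this implies $\Prob(\nu/n\ge y)\le(2e/y)^4$ for all $y>0$, and hence $\E(\nu/n)^2\le C$. By the Cauchy--Schwarz inequality,
\[
\E[S_n/n]\le\E[\Gamma(1+\nu/n)]\le CtJ .
\]
Equations (\ref{eq:split}) and (\ref{eq:J}) complete the proof.
\end{proof}

\paragraph{No strategy does better}
A \emph{strategy} may know $F$, inspect any number of spectrograms and choose each image to be voted on in the light of all earlier votes. It may output any classifier, whether or not it belongs to $H$.

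\begin{theorem}\label{th:lower}
Suppose that $H$ shatters $d$ points, and let $t=\sqrt{d/N}$. For every $F$ and every strategy using at most $N$ votes, there is a population in $\mathcal P_F$ on which the expected excess error is at least $\psi_F(t)/16$. In this population the images are decoupled, and the votes on each image are independent and identically distributed.
\end{theorem}

For decoupled images, Theorems~\ref{th:upper}(b) and~\ref{th:lower} thus match for every $F$ and every $H$ of finite positive dimension. They do so up to an absolute constant when $K=2$, and up to $O(\sqrt{\ln K})$ in general. Taking $|H|=2^d$ shows that, at fixed $\delta$, the order in Theorem~\ref{th:upper}(a) cannot be improved in general either.

The proof applies Assouad's method \cite{tsy} to mixtures of coins like those of \cite{lv}, with a perturbation that depends on the margin. Fix a function $g:(0,1]\to[0,1/4]$ and $\theta\in\{\pm1\}^d$. Let $X$ be uniform on the shattered points and let $\Delta\sim F$ be independent of $X$. Given $X=x_j$ and $\Delta$, draw a sign $\sigma$ with mean $\theta_jg(\Delta)$ and set $Y=f_\sigma(x_j)$. Each vote independently equals $Y$ with probability $(1+\Delta)/2$, and equals $f_{-\sigma}(x_j)$ otherwise. This defines a population in $\mathcal P_F$.

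\begin{lemma}\label{le:assouad}
Suppose that for every $\theta$ a strategy satisfies $\E_\theta\sum g(\Delta)^2\Delta^2\le d/16$, where the sum runs over its votes and $\Delta$ is the margin of the image voted on. Then for some $\theta$ its expected excess error is at least $\E g(\Delta)/4$.
\end{lemma}

\begin{proof}
Let $P_\theta$ be the law of the full transcript, enlarged to include the spectrograms and margins of all images. The law of these spectrograms and margins does not depend on $\theta$. Let $\theta^j$ be $\theta$ with its $j$-th sign reversed.

Consider a vote on an image with $X=x_j$, and write $g=g(\Delta)$. Let $r\in[-1,1]$ be the posterior mean of $\sigma$ given the earlier votes on this image, computed with a uniform prior. Under $\theta_j=\pm1$ the posterior mean is $\mu_\pm=(r\pm g)/(1\pm gr)$. The next vote is then $f_+(x_j)$ with probability $(1+\Delta\mu_\pm)/2$. Direct calculation gives
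\[
(\mu_+-\mu_-)^2=\frac{4g^2}{(1-g^2)^2}\,(1-\mu_+^2)(1-\mu_-^2).
\]
The Kullback--Leibler divergence is at most the $\chi^2$ divergence. For these two vote distributions, in either order, it is therefore at most
\[
\frac{\Delta^2(\mu_+-\mu_-)^2}{1-\Delta^2\mu_\mp^2}\le\frac{4g^2\Delta^2}{(1-g^2)^2}\le5g^2\Delta^2 .
\]
When $|r|=1$ the two distributions coincide and the bound is trivial. Votes at other points, and the choices of the strategy, have the same conditional law under $\theta$ and $\theta^j$. The chain rule gives $\sum_j\mathrm{KL}(P_\theta\|P_{\theta^j})\le5d/16$.

By the inequalities of Pinsker and Jensen, the total variation distance between $P_\theta$ and $P_{\theta^j}$, averaged over $\theta$ and $j$, is at most $\sqrt{5/32}<1/2$. The output thus differs from $f_{\theta_j}(x_j)$ at $x_j$ with average probability at least $1/4$. Each such point adds at least $\E g(\Delta)/d$ to the excess error.
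\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Take $g(\Delta)=\frac14\min\{1,t/\Delta\}$. Each vote has $g^2\Delta^2\le t^2/16=d/(16N)$, so Lemma~\ref{le:assouad} applies.
\end{proof}

The obstruction persists for very accurate networks. If $H$ shatters $d+1$ points, place all images with $\Delta>s_0$ at the extra point, with a fixed class. The best classifier then has error at most $F(s_0)/2$, and the same proof gives the lower bound $\frac1{16}\E[\min\{1,t/\Delta\}\one\{\Delta\le s_0\}]$. For uniform margins and $s_0=0.02$, the best accuracy is at least 99\%. The bound is $\frac t{16}[1+\ln(0.02/t)]$ for $t\le0.02$, which is still of order $\psi_F(t)$ as $t\to0$.

\paragraph{Comparison with the usual retirement rules}
We consider two kinds of pipeline. Both may be tuned to $F$ and may use any learning algorithm.

A \emph{fixed-allocation} pipeline distributes at most $N$ votes before seeing any of them, possibly after looking at the spectrograms. It may then use the votes in any way. This includes a fixed retirement limit followed by majority voting, training on vote fractions or a fit of confusion matrices.

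A \emph{consensus} pipeline applies one sequential rule independently to each of $n$ images, with $n$ fixed in advance. The rule may be randomized and may look at $X$. It returns one of the classes that received a vote, and the learner sees only the spectrograms and these classes. We require $n\,\E T\le N$ on every population in $\mathcal P_F$ with identically distributed, decoupled images. This includes retirement at a threshold on the lead or on a posterior probability, with weights fixed in advance, provided that a class without votes is never returned.

\begin{theorem}\label{th:usual}
Suppose that $H$ shatters $d$ points, and let $t=\sqrt{d/N}$. Let $0<s\le1/2$ and $w=F(s)\in(0,1/2]$. For every pipeline of either kind, there is a population in $\mathcal P_F$ with decoupled images on which the expected excess error is at least
\[
\frac1{64}\min\Bigl\{w,\ \frac{t\sqrt w}{s}\Bigr\}.
\]
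\end{theorem}

\begin{proof}
For fixed allocation, take $g(\Delta)=\frac14\min\{1,t/(s\sqrt w)\}\one\{\Delta\le s\}$. The allocation is independent of the margins and $\E[g^2\Delta^2]\le t^2/16$. Lemma~\ref{le:assouad} gives the claim with the better constant $1/16$.

For a consensus pipeline, again let $X$ be uniform on the shattered points and independent of $\Delta\sim F$, with $Y\in\{f_+(X),f_-(X)\}$. Call an image \emph{ambiguous} if $\Delta\le s$, and \emph{clear} otherwise. On an ambiguous image each vote is independently correct with probability $(1+s)/2$, and is otherwise the other class of the pair. On a clear image all votes are correct, so the rule returns the true class. Condition (\ref{eq:margin}) holds in both cases.

Consider an ambiguous image at $x_j$. Let $m_j$ be its mean number of votes when $Y=f_+(x_j)$. Let $b_j^\pm$ be the probability that the rule returns $f_+(x_j)$ when $Y=f_\pm(x_j)$, and put $\beta_j=b_j^+-b_j^-$. The divergence per vote between these two cases is $s\ln\frac{1+s}{1-s}\le4s^2$. Wald's identity and Pinsker's inequality give $|\beta_j|\le\sqrt{2s^2m_j}$. Call $x_j$ \emph{cheap} if $m_j\le1/(8s^2)$, in which case $|\beta_j|\le1/2$.

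Suppose first that at least half of the points are cheap. At each cheap point choose a fair sign $\theta_j$. Give all ambiguous images there the class $f_{\theta_j}(x_j)$. Give clear images the class $f_+(x_j)$ with probability $\frac12[1-\theta_jw\beta_j/(1-w)]$. At the other points let the class always be $f_+$. At a cheap point, the rule returns $f_+(x_j)$ with probability
\[
w\,\frac{b_j^++b_j^-+\theta_j\beta_j}{2}+\frac{1-w-\theta_jw\beta_j}{2},
\]
which does not depend on $\theta_j$. The learner therefore misses $f_{\theta_j}(x_j)$ with probability at least $1/2$. Yet the probability of this class at $x_j$ exceeds that of any other by at least $w(1-\beta_j)\ge w/2$. The excess error averaged over the signs is at least $w/8$.

Suppose instead that more than half of the points are not cheap. In the population with $Y=f_+(X)$, the mean cost per image is at least $w/(16s^2)$. Hence $n\le16Ns^2/w$. Now run the pipeline with infallible volunteers, which is allowed in $\mathcal P_F$ because (\ref{eq:margin}) is only a lower bound. The learner receives just $n$ true labels. Theorem~\ref{th:lower}, with unit margins and budget $n$, gives a population with expected excess error at least
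\[
\tfrac1{16}\min\{1,\sqrt{d/n}\}\ge\tfrac1{64}\min\{w,t\sqrt w/s\}. \qedhere
\]
\end{proof}

To see the size of the gain, let $F(s)=s^\alpha$. For small $t$, integration shows that $\psi_F(t)$ has order $t^\alpha$ if $\alpha<1$ and order $t$ if $\alpha>1$. For uniform margins, $\alpha=1$, it equals $t[1+\ln(1/t)]$. Theorem~\ref{th:usual} with $s=t^{2/(2+\alpha)}$ gives instead the lower bound $t^{2\alpha/(2+\alpha)}/64$. Table~\ref{tab} lists the resulting numbers of votes. For $1<\alpha<2$, signed labels reach the same order as infallible volunteers, while the usual pipelines cannot.

\begin{table}[t]
\centering
\begin{tabular}{lll}
\hline
$F(s)=s^\alpha$ & Usual pipelines (at least) & Signed labels (optimal)\\
\hline
$0<\alpha<1$ & $d\,\varepsilon^{-1-2/\alpha}$ & $d\,\varepsilon^{-2/\alpha}$\\
$\alpha=1$ & $d\,\varepsilon^{-3}$ & $d\,\varepsilon^{-2}\ln^2(1/\varepsilon)$\\
$1<\alpha<2$ & $d\,\varepsilon^{-1-2/\alpha}$ & $d\,\varepsilon^{-2}$\\
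\hline
\end{tabular}
\caption{Order of the number of votes needed for a small worst-case expected excess error $\varepsilon$, for decoupled images and a family of dimension $d$. Constants may depend on $\alpha$ and $K$.}
\label{tab}
\end{table}

\paragraph{Conclusions}
GWitchHunters showed that volunteers can supply training data for a glitch classifier. We have shown how to collect and combine their votes so that the true error of the classifier is controlled, at the optimal rate in the number of votes. The method changes only the retirement rule and the training label.

The results have the following limits.
\begin{itemize}
\item We have not run the method on Virgo data, and we do not claim a higher measured accuracy than \cite{gwh,vigilant}. Our constants are loose, and the bounds are not numerically informative at the present size of GWitchHunters.
\item Optimality is in the worst case over $\mathcal P_F$. Particular populations can allow faster rates. For example, with a known gap, \cite{lv} is sharper for estimating a very small error rate.
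\item Theorem~\ref{th:upper} concerns the minimizer of $\widehat{\err}$. Gradient training receives unbiased gradients from the uncapped rule, but we do not prove that it finds this minimizer.
\item A few images may request many votes. A smaller cap limits them to $B^2$, at the price of a bias of at most $12\psi_F(1/B)$.
\item Theorem~\ref{th:usual} does not cover sequential pipelines that pass more than one class per image to the learner, or that update their rule across images. Theorem~\ref{th:lower} does cover them, so they cannot improve on the worst-case order reached here.
\end{itemize}
A natural next step is to test the rule by replaying it on archived images that have received many votes.

\begin{thebibliography}{99}
\bibitem{ligo} J. Aasi et al., Class. Quantum Grav. 32 (2015) 074001.
\bibitem{virgo} F. Acernese et al., Class. Quantum Grav. 32 (2015) 024001.
\bibitem{gs1} M. Zevin et al., Class. Quantum Grav. 34 (2017) 064003.
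\bibitem{gs2} M. Zevin et al., Gravity Spy: lessons learned and a path forward, Eur. Phys. J. Plus 139 (2024) 100.
\bibitem{gwh} M. Razzano, F. Di Renzo, F. Fidecaro, G. Hemming, S. Katsanevas, GWitchHunters: Machine Learning and citizen science to improve the performance of Gravitational Wave detector, Nucl. Instrum. Meth. A 1048 (2023) 167959.
\bibitem{vigilant} T. Fernandes, F. Di Renzo, A. Onofre, A. Torres-Forn\'e, J. A. Font, Automatic classification pipeline for glitches in the Virgo detector, arXiv:2604.13687.
\bibitem{ds} A. P. Dawid, A. M. Skene, Appl. Statist. 28 (1979) 20.
\bibitem{swap} P. J. Marshall et al., Space Warps I, MNRAS 455 (2016) 1171.
\bibitem{ko} A. Khetan, S. Oh, Achieving budget-optimality with adaptive schemes in crowdsourcing, arXiv:1602.03481.
\bibitem{abhm} P. Awasthi, A. Blum, N. Haghtalab, Y. Mansour, Efficient PAC learning from the crowd, arXiv:1703.07432.
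\bibitem{hr} S. Heinecke, L. Reyzin, Crowdsourced PAC learning under classification noise, arXiv:1902.04629.
\bibitem{zs} S. Zeng, J. Shen, Semi-verified PAC learning from the crowd, arXiv:2106.07080.
\bibitem{hy} S. Hanneke, L. Yang, Minimax analysis of active learning, arXiv:1410.0996.
\bibitem{lv} J. C. H. Lee, P. Valiant, Uncertainty about uncertainty: optimal adaptive algorithms for estimating mixtures of unknown coins, arXiv:1904.09228.
\bibitem{gh} M. B. Giles, A.-L. Haji-Ali, Multilevel nested simulation for efficient risk estimation, arXiv:1802.05016.
\bibitem{lin} W. Lin, R. He, P. Liang, J. Chen, Estimating majority-vote accuracy and other threshold metrics from few answers: minimax rates, arXiv:2612.48663.
\bibitem{nat} N. Natarajan, I. S. Dhillon, P. Ravikumar, A. Tewari, Learning with noisy labels, Adv. Neural Inf. Process. Syst. 26 (2013).
\bibitem{mcl} D. McLeish, Monte Carlo Methods Appl. 17 (2011) 301.
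\bibitem{rg} C.-H. Rhee, P. W. Glynn, Oper. Res. 63 (2015) 1026.
\bibitem{nguyen} S. P. Nguyen, Where curvature matters in adaptive estimation of nested expectations, arXiv:2612.50848.
\bibitem{bchl} S. Ben-David, N. Cesa-Bianchi, D. Haussler, P. M. Long, J. Comput. Syst. Sci. 50 (1995) 74.
\bibitem{ver} R. Vershynin, High-Dimensional Probability, first edition, Cambridge University Press, 2018.
\bibitem{tsy} A. B. Tsybakov, Introduction to Nonparametric Estimation, Springer, 2009.
\end{thebibliography}

\end{document}
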